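# Expected posteriors beyond exponential families: exact exponents, sharp asymptotics and eventual monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let ψ(n) be the expected posterior of θ₀ after n independent observations generated under θ₁. Hart and Rinott proved that ψ(n) ∼ C√n wⁿ in one-parameter exponential families with a continuous positive prior density, and conjectured that their analysis extends further. We determine w for general compact models. We obtain sharp asymptotics for nondegenerate smooth or finite models, where the power of n depends on the number of atoms in the solution of a convex problem. We prove eventual monotonicity for every prior on a one-parameter exponential family, and show that it fails in some smooth one-parameter models. For θ₁ = θ₀, the Bernstein–von Mises hypotheses alone give the conjectured rate in dimension one, but in no higher dimension.

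## 1. Introduction

Let $X_1,X_2,\dots$ be iid with density $p_\theta$ with respect to $\nu$, and let $\Pi$ be a prior on $\Theta$. Write $p_\theta^n$ for the product density and $m_n=\int p^n_\theta\,d\Pi$. If $\varpi$ is the prior density or mass function, the posterior at $\theta_0$ is $\varpi_n(\theta_0)=\varpi(\theta_0)p^n_{\theta_0}/m_n$. Thus

$$\psi(n):=E_{\theta_1}\varpi_n(\theta_0)=\varpi(\theta_0)Z_n,\qquad Z_n:=\int\frac{p^n_{\theta_0}\,p^n_{\theta_1}}{m_n}\,d\nu^n .$$

Put $\rho=\int\sqrt{p_{\theta_0}p_{\theta_1}}\,d\nu$.

**Known results.** Hart and Rinott [1, Theorem 9] treat one-parameter exponential families with a continuous positive prior density on an interval. They prove

$$Z_n\sim\frac{\sqrt{I(\tau)}}{2\sqrt\pi\,\varpi(\tau)}\,\sqrt n\,\rho^{2n},\tag{1}$$

where $I$ is the Fisher information and $p_\tau=\sqrt{p_{\theta_0}p_{\theta_1}}/\rho$. They deduce that $\psi$ is eventually strictly decreasing when $\theta_0\ne\theta_1$.

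Their proof needs this normalized geometric mean to belong to the model. Their appendix predicts the rate $n^{d/2}$ for $d$-dimensional exponential families and conjectures an extension to settings where the Bernstein–von Mises theorem holds. It also suggests that in general the leading exponential term comes from the Kullback–Leibler projection of the geometric mean onto the model.

For $\theta_0=\theta_1$, the expected posterior was studied earlier by Clarke and Sun [2] under classical smoothness and moment assumptions. For finite $\Theta$, exponents of Bayes risks are given by Chernoff informations [3, 4]. These determine the slowest decay of $Z_n$ over all pairs of distinct parameters, but not the decay for a given pair. For $\theta_0\neq\theta_1$, I know of no extension of (1) to other smooth models.

**What is new.**

- Theorem 1 gives the exact exponent for compact models, parametric or not.
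- Theorem 2, the main result, extends (1) to nondegenerate smooth or finite models, with the exact constant. The power of $n$ can differ from $d/2$, and the projection suggested in [1] can give the wrong exponent (Section 5).
- Theorem 3 proves eventual monotonicity for general priors and gives a counterexample showing where it fails.
- Theorem 4 settles the conjecture for $\theta_0=\theta_1$ under differentiability in quadratic mean. Its constant is the classical one; the hypotheses and their sharpness are new.

## 2. Results

In Theorems 1–3, $\Theta$ is a separable metric space, and $p_\theta(x)$ is positive and continuous in $\theta$. For a compactly supported probability measure $\mu$ on $\Theta$, define

$$g_\mu=\exp\int\log p_\theta\,\mu(d\theta),\qquad W(\mu)=\int\frac{p_{\theta_0}p_{\theta_1}}{g_\mu}\,d\nu .$$

Given $\mu$ with $w=W(\mu)<\infty$, let $Q$ be the law with density $q=p_{\theta_0}p_{\theta_1}/(wg_\mu)$. Put

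$$\ell_\theta=\log\frac{p_\theta}{g_\mu},\qquad M_n=\int e^{\sum_{i\le n}\ell_\theta(X_i)}\,\Pi(d\theta),$$

and let $L(\theta)=E_Q\ell_\theta$ when it exists. Then

$$Z_n=w^nE_Q[1/M_n].\tag{2}$$

### The exponent

For compact $\Theta$, let $\omega_\delta(x)$ be the maximum of $\log(p_\theta(x)/p_{\theta'}(x))$ over pairs at distance at most $\delta$. Let $\omega(x)$ be the maximum over all pairs.

**(C)** $\Theta$ is compact, $\Pi$ has full support, and for every $s>0$ there is $\delta>0$ with $E_{\theta_1}e^{s\omega_\delta}<\infty$.

The moment condition is automatic when $\Theta$ or the sample space is finite.

**Theorem 1.** *Under (C),*
$$\lim_{n\to\infty} Z_n^{1/n}=w:=\min_\mu W(\mu).$$
*All minimizers give the same $Q$. Moreover $\rho^2\le w\le\rho$, and $w=\rho^2$ if and only if $\sqrt{p_{\theta_0}p_{\theta_1}}/\rho$ belongs to the model.*

### Sharp asymptotics

The first-order condition for minimizing $W$ is $L\le0$, with equality on the support of $\mu$. We now assume a nondegenerate form of this condition, and no longer require compactness.

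Fix $d\ge0$ and $\mu=\sum_{j=1}^k\mu_j\delta_{\tau_j}$, with distinct $\tau_j$, all $\mu_j>0$, and $w=W(\mu)<\infty$. Put $r=k-1$.

**(R1)** A neighbourhood of each $\tau_j$ in $\Theta$ is an open ball in $\mathbb R^d$. There $\Pi$ has a density $\varpi$ that is continuous and positive at $\tau_j$. Also $\theta\mapsto\log p_\theta(x)$ is $C^2$ there, with Hessian norm at most $H(x)$, where $E_QH^{\max(1,d/2)}<\infty$.

**(R2)** Under $Q$, the vectors
$$Y=\big(\log(p_{\tau_j}/p_{\tau_k})\big)_{j<k},\qquad V=\big(\nabla_\theta\log p_{\tau_j}\big)_{j\le k}$$
are centred and square integrable. The matrices $\Sigma=\operatorname{Cov}_QY$ and $J_j=-E_Q\nabla_\theta^2\log p_{\tau_j}$ are positive definite.

**(R3)** For every neighbourhood $U$ of $\{\tau_1,\dots,\tau_k\}$ there is $c>0$ such that
$$Q^n\Big(\sup_{\theta\notin U}\sum_{i\le n}\ell_\theta(X_i)>-cn\Big)\to0.$$

For $d=0$, the $\tau_j$ are isolated points and $\varpi(\tau_j)=\Pi\{\tau_j\}$. Empty determinants equal 1.

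Let $\zeta=(\zeta^1,\dots,\zeta^k)\sim N(0,\Omega)$, where
$$\Omega=\operatorname{Cov}V-\operatorname{Cov}(V,Y)\Sigma^{-1}\operatorname{Cov}(Y,V).$$
For $s\in\mathbb R^r$, set $s_k=0$ and $\mu\cdot s=\sum_j\mu_js_j$. Define

$$b_j=\frac{(2\pi)^{d/2}\varpi(\tau_j)}{\sqrt{\det J_j}},\qquad F(s,v)=\frac{e^{\mu\cdot s}}{\sum_{j=1}^k b_j\exp\big(s_j+\frac12v^j\cdot J_j^{-1}v^j\big)} .$$

Let $G\subseteq\mathbb R^r$ be the closed group generated by differences of points in the support of $Y$. Normalize its Haar measure so that large balls have mass asymptotic to their volume. Let $\sigma_n$ be its translate by $ny_0$, where $y_0$ is any point in the support of $Y$.

**Theorem 2.** *Under (R1)–(R3),*
$$Z_n\sim A_n\,n^{(d-k+1)/2}\,w^n,\qquad A_n=\frac{\int EF(s,\zeta)\,\sigma_n(ds)}{(2\pi)^{r/2}\sqrt{\det\Sigma}},$$
*and $A_n$ is bounded away from $0$ and $\infty$. In the nonlattice case $G=\mathbb R^r$, which includes $k=1$, $A_n$ equals the constant*
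$$A=\frac{\prod_{j}\Gamma(\mu_j)\,b_j^{-\mu_j}}{(2\pi)^{r/2}\sqrt{\det\Sigma\,\det(\mathrm{Id}+\Omega D)}},\qquad D=\operatorname{diag}(\mu_jJ_j^{-1}).\tag{3}$$

We do not determine the polynomial factor in degenerate cases. Theorems 1 and 3 need no nondegeneracy.

### Eventual monotonicity

Under (C), let $Q$ come from a minimizer of $W$, and consider the following condition.

**(M)** $E_Q\exp(\varepsilon\omega+2\omega_\varepsilon)<\infty$ for some $\varepsilon>0$.

Since $q\le p_{\theta_1}e^\omega/w$, this holds if $E_{\theta_1}e^{4\omega}<\infty$. Let $K$ be the set of maximizers of $L$, that is, the Kullback–Leibler projections of $Q$ onto the model.

**Theorem 3.** *Let $P_{\theta_0}\ne P_{\theta_1}$. In (a) and (b), assume (C) and (M).*

*(a) Suppose either that $|K|=1$, or that $\nu$ is Lebesgue measure on a connected open subset of a Euclidean space and $\nabla_x\log p_\theta(x)$ exists and is jointly continuous. Then $Z_n/Z_{n-1}\to w<1$.*

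*(b) If $|K|=2$, then $\limsup Z_n/Z_{n-1}<1$.*

*(c) In a one-parameter exponential family, let $\theta_0,\theta_1$ be interior points of the natural parameter space. Then $\limsup Z_n/Z_{n-1}<1$ for every prior whose support contains them.*

*(d) For every $C$ there is a model with six outcomes, five parameter values, a uniform prior and $|K|=3$ such that $\lim_m Z_{3m}/Z_{3m-1}>C$. The same occurs in a smooth identifiable model on six outcomes with $\Theta=[0,1]$, positive Fisher information and a uniform prior.*

By (c), the oscillating Bernoulli examples of [1] have finitely many modes. By (d), $\psi$ can have infinitely many modes even where the Bernstein–von Mises theorem holds.

### The case θ₁ = θ₀

Here densities may vanish and need not be continuous in $\theta$. We use the hypotheses of the Bernstein–von Mises theorem in [5, Theorem 10.1].

**(B)** The model is differentiable in quadratic mean at an interior point $\theta_0$ of $\Theta\subseteq\mathbb R^d$, with nonsingular information $I$. Near $\theta_0$ the prior has a density that is continuous and positive at $\theta_0$. For every $\varepsilon>0$ there are uniformly consistent tests of $\theta_0$ against $\{|\theta-\theta_0|\ge\varepsilon\}$.

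We also use a tail condition.

**(T)** For some $c\in(0,1)$ and $\delta>0$,
$$\int_{|h|<\delta}\beta(h)\,|h|^{-2d}\,dh<\infty,\qquad\text{where }\beta(h)=P_{\theta_0}(p_{\theta_0+h}<c\,p_{\theta_0}).$$

**Theorem 4.** *Assume (B), and if $d\ge2$ assume (T). Then*
$$E_{\theta_0}\varpi_n(\theta_0)\sim\sqrt{\det I}\,\Big(\frac n{4\pi}\Big)^{d/2}.$$
*For every $d\ge2$ there is a model satisfying (B) in which this expectation is infinite for all $n\ge1$.*

## 3. Proof of Theorem 1

**Lower bound.** Let $W_m(\mu)$ be the integral defining $W(\mu)$, restricted to $\{\omega\le m\}$. Its integrand is at most $e^mp_{\theta_1}$. So $W_m$ is continuous on the compact space of probability measures on $\Theta$, and attains its minimum $w_m$ at some $\mu_m$. For large $m$ we have $w_m>0$.

The compact sets $\{W_m\le\sup_l w_l\}$ are nonempty and decreasing. Since $W_m\uparrow W$, a point in their intersection minimizes $W$, and $w_m\uparrow w$.

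Define $\ell$ and $M_n$ using $\mu_m$. Let $Q_m$ have density proportional to $1_{\{\omega\le m\}}p_{\theta_0}p_{\theta_1}/g_{\mu_m}$. For $0\le t\le1$,
$$w_m\le W_m((1-t)\mu_m+t\delta_\theta)=w_mE_{Q_m}e^{-t\ell_\theta}.\tag{4}$$
Differentiating at $t=0$ gives $E_{Q_m}\ell_\theta\le0$ for every $\theta$.

Under $Q_m$, $\ell(X)$ is a bounded random element of the separable Banach space $C(\Theta)$. By the law of large numbers in that space, $M_n\le e^{\varepsilon n}$ with probability tending to one, for each $\varepsilon>0$. Since $Z_n\ge w_m^nE_{Q_m}[1/M_n]$, we get $\liminf Z_n^{1/n}\ge w_m$. Now let $m\to\infty$.

**Upper bound.** By compactness and full support, all balls of radius $\delta$ have prior mass at least some $\kappa_\delta>0$. Hence $m_n\ge\kappa_\delta\prod_ip_\theta(x_i)e^{-\omega_\delta(x_i)}$ for every $\theta$. Integrating the logarithm against any $\mu$ gives
$$m_n\ge\kappa_\delta\prod_ig_\mu(x_i)e^{-\omega_\delta(x_i)}.\tag{5}$$
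Apply this to $(1-t)\mu+t\delta_{\theta_0}$, where $\mu$ is a minimizer. By Hölder's inequality,
$$\limsup Z_n^{1/n}\le\int\Big(\frac{p_{\theta_0}p_{\theta_1}}{g_\mu}\Big)^{1-t}p_{\theta_1}^t\,e^{\omega_\delta}\,d\nu\le w^{1-t}\big(E_{\theta_1}e^{\omega_\delta/t}\big)^t .$$
Let $\delta\downarrow0$, using (C) and $\omega_\delta\downarrow0$. Then let $t\downarrow0$.

**Remaining claims.** We have $1/g_{(\mu+\mu')/2}\le\frac12(1/g_\mu+1/g_{\mu'})$, with equality only where $g_\mu=g_{\mu'}$. So $Q$ is unique.

The choice $\mu=\frac12(\delta_{\theta_0}+\delta_{\theta_1})$ gives $w\le\rho$. The Cauchy–Schwarz and Jensen inequalities give
$$\rho^2\le W(\mu)\int g_\mu\,d\nu\le W(\mu).$$
Equality on the left forces $g_\mu\propto\sqrt{p_{\theta_0}p_{\theta_1}}$. Equality on the right forces $p_\theta=g_\mu$ a.e. for $\theta$ in the support of $\mu$. Conversely, if $p_\tau=\sqrt{p_{\theta_0}p_{\theta_1}}/\rho$, then $W(\delta_\tau)=\rho^2$. ∎

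## 4. Proof of Theorem 2

As in Bahadur and Rao [6], we follow the change of measure (2) by a local limit theorem. The expectation in (2) comes from an event of probability of order $n^{-r/2}$, so all errors must be controlled at that scale.

All expectations in this section are under $Q$. Put $S_n=\sum_{i\le n}Y(X_i)$ and $\zeta_n=n^{-1/2}\sum_{i\le n}V(X_i)$. We need a variant of Stone's local limit theorem [7], which we prove by the Fourier method of [8, Chapter 10].

**Lemma.** *The quotient $\mathbb R^r/G$ is compact, and $\sup_yQ^n(|S_n-y|\le1)\le Cn^{-r/2}$. With $c_n=(2\pi n)^{r/2}\sqrt{\det\Sigma}$, every continuous compactly supported $\Psi$ satisfies*
$$c_nE\Psi(S_n,\zeta_n)-\int E\Psi(s,\zeta)\,\sigma_n(ds)\to0 .$$

*Proof.* For $r=0$ this is the central limit theorem. Otherwise let $\varphi(t,\eta)=Ee^{it\cdot Y+i\eta\cdot V}$. The annihilator of $G$ is $G^\perp=\{t:|\varphi(t,0)|=1\}$. It is discrete because $\Sigma$ is positive definite, so $\mathbb R^r/G$ is compact.

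Let $f$ be a Schwartz function whose transform $\hat f(t)=\int f(s)e^{-it\cdot s}ds$ has compact support. Then
$$Ef(S_n)e^{i\eta\cdot\zeta_n}=(2\pi)^{-r}\int\hat f(t)\,\varphi(t,\eta/\sqrt n)^n\,dt .$$
Outside any fixed neighbourhood of $G^\perp$, the integrand is uniformly exponentially small. For $t\in G^\perp$ we have $\varphi(t+t',\eta)=e^{it\cdot y_0}\varphi(t',\eta)$. Near the origin, the second-order expansion gives $|\varphi(t',\eta)|\le\exp(-c|t'|^2+C|\eta|^2)$.

Substitute $t'=u/\sqrt n$ near each point of $G^\perp$. Completing the square gives
$$\int e^{-\operatorname{Var}(u\cdot Y+\eta\cdot V)/2}\,du=(2\pi)^{r/2}(\det\Sigma)^{-1/2}e^{-\eta\cdot\Omega\eta/2}.$$
Dominated convergence and Poisson summation therefore yield
$$c_nEf(S_n)e^{i\eta\cdot\zeta_n}=e^{-\eta\cdot\Omega\eta/2}\sum_{t\in G^\perp}\hat f(t)e^{int\cdot y_0}+o(1)=Ee^{i\eta\cdot\zeta}\int f\,d\sigma_n+o(1).\tag{6}$$

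We can choose such an $f\ge0$ that is positive on any given compact set. The same estimates give $Ef(S_n-y)\le\int|\hat f(t)||\varphi(t,0)|^ndt=O(n^{-r/2})$, which proves the uniform bound.

Every subsequence has a further subsequence along which $ny_0$ converges modulo $G$. Let $\sigma$ be the corresponding limit of $\sigma_n$. Apply (6) to the functions $f(s)e^{it\cdot s}$. By Lévy's continuity theorem, the finite measures $c_nf(s)\,Q^n(S_n\in ds,\zeta_n\in dv)$ converge weakly to $(f\sigma)\otimes N(0,\Omega)$. Integrating $\Psi/f$ proves the last claim. ∎

Put $T_n=n^{-d/2}/M_n$ and $\chi(s)=\exp(\mu\cdot s-\max_{j\le k}s_j)$. Since $s_k=0$ and all $\mu_j>0$,
$$F(s,v)\le C\chi(s)\le Ce^{-c|s|}.$$
For a set $I$ of indices, let $\bar H_I$ be the average of $H(X_i)$ over $I$. Write $\bar H_n$ for the full average.

**Step 1: a bound valid for every sample.** For large $n$,
$$T_n\le C(1+\bar H_n)^{d/2}\chi(S_n).\tag{7}$$
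Indeed, on the ball $|h|\le(n(1+\bar H_n))^{-1/2}$, Taylor's formula gives
$$\sum_i\ell_{\tau_j+h}(X_i)\ge S_{n,j}-\mu\cdot S_n+\sqrt n\,h\cdot\zeta_n^j-\tfrac12 .$$
By symmetry, the average of $e^{\sqrt nh\cdot\zeta_n^j}$ over this ball is at least one. The prior density is bounded below there. Choosing $j$ to maximize $S_{n,j}$ proves (7).

**Step 2: splitting the sample.** Split the indices into halves $I_1,I_2$ whose sizes differ by at most one. If $\Xi\ge0$ depends on only one half, then
$$E[\Xi\,\chi(S_n)]\le Cn^{-r/2}E\Xi .\tag{8}$$
To see this, condition on that half, apply the Lemma's uniform bound to the other half, and sum over unit balls.

Fix $R\geq 1$ and a small $\varepsilon>0$. Choose $\delta$ so that, for each $j$, $|\varpi/\varpi(\tau_j)-1|\le\varepsilon$ on the $\delta$-ball at $\tau_j$ and
$$E\sup_{|h|\le\delta}\|\nabla^2\ell_{\tau_j+h}-\nabla^2\ell_{\tau_j}\|<\varepsilon/2.$$
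Let $U$ be the union of these balls, and take $c$ from (R3). Call a half $I$ *good* if the following four conditions hold:

1. $\bar H_I\le EH+1$.
2. $|\sum_{i\in I}V(X_i)|\le R\sqrt{|I|}$.
3. $\big\||I|^{-1}\sum_{i\in I}\nabla^2\ell_{\tau_j+h}(X_i)+J_j\big\|\le\varepsilon$ for all $j$ and $|h|\le\delta$.
4. $\sup_{\theta\notin U}\sum_{i\in I}\ell_\theta(X_i)\le-c|I|$.

Let $B_I$ be the event that $I$ is not good, and let $B=B_{I_1}\cup B_{I_2}$. The law of large numbers, Chebyshev's inequality and (R3) give $\limsup Q^n(B_I)\le E|V|^2/R^2$.

If $\bar H_n>EH+1$, the half with the larger average is not good. Hence (7) implies
$$\big(T_n+F(S_n,\zeta_n)\big)1_B\le C\chi(S_n)\sum_{I\in\{I_1,I_2\}}(1+\bar H_I)^{d/2}1_{B_I}.$$
By (R1), $(1+\bar H_I)^{d/2}$ converges in $L^1$ to a constant. So (8) gives
$$\limsup_n n^{r/2}E\big[(T_n+F(S_n,\zeta_n))1_B\big]\le C/R^2,\tag{9}$$
with $C$ independent of $R$ and $\varepsilon$.

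**Step 3: Laplace approximation.** Outside $B$ we have $|\zeta_n|\le2R$, and conditions 3 and 4 hold for the whole sample. For $|h|\le\delta$, the sum $\sum_i\ell_{\tau_j+h}(X_i)$ is then within $\varepsilon n|h|^2/2$ of
$$S_{n,j}-\mu\cdot S_n+\sqrt n\,h\cdot\zeta_n^j-\tfrac n2\,h\cdot J_jh .$$
Gaussian integration shows that the ball at $\tau_j$ contributes
$$n^{-d/2}b_j\exp\big(S_{n,j}-\mu\cdot S_n+\tfrac12\zeta_n^j\cdot J_j^{-1}\zeta_n^j\big)\,\big(1+O_R(\varepsilon)+o(1)\big)$$
to $M_n$, uniformly outside $B$.

The complement of $U$ contributes at most $e^{-cn}$. This is negligible because $\max_jS_{n,j}\ge\mu\cdot S_n$. Thus, outside $B$,
$$T_n=F(S_n,\zeta_n)\big(1+O_R(\varepsilon)+o(1)\big).$$
Combine this with (8) and (9), and let $n\to\infty$, $\varepsilon\to0$, $R\to\infty$ in that order. We obtain
$$n^{r/2}E|T_n-F(S_n,\zeta_n)|\to0 .$$

**Step 4: conclusion.** Since $\mathbb R^r/G$ is compact, unit balls have uniformly bounded $\sigma_n$-mass, and a sufficiently large fixed ball has mass bounded below. So $A_n$ is bounded away from $0$ and $\infty$.

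Apply the Lemma to $F$ times a continuous cutoff equal to one on $\{|s|\le R,\ |v|\le2R\}$. By the uniform bound and (8), the cutoff changes $n^{r/2}EF(S_n,\zeta_n)$ by $O(R^{-2})$. Its effect on $A_n$ also tends to zero uniformly in $n$ as $R\to\infty$. Therefore $n^{r/2}ET_n=A_n+o(1)$, and (2) gives the asymptotic formula.

If $G=\mathbb R^r$, then $\sigma_n$ is Lebesgue measure. Writing $1/x=\int_0^\infty e^{-ux}du$ gives, for $a_j>0$,
$$\int_{\mathbb R^r}\frac{e^{\mu\cdot s}}{\sum_ja_je^{s_j}}\,ds=\prod_j\Gamma(\mu_j)a_j^{-\mu_j}.$$
Together with $Ee^{-\zeta\cdot D\zeta/2}=\det(\mathrm{Id}+\Omega D)^{-1/2}$, this proves (3). ∎

## 5. Examples

In these examples the prior density is continuous and positive.

**Exponential families.** In a minimal $d$-dimensional family in natural coordinates, suppose $\tau=(\theta_0+\theta_1)/2$ is interior to $\Theta$. Take $\mu=\delta_\tau$. Then $Q=P_\tau$, $w=\rho^2$ and $J_1=\Omega=I(\tau)$. Condition (R3) follows from concavity of the log-likelihood. Hence
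$$Z_n\sim\frac{\sqrt{\det I(\tau)}}{\varpi(\tau)}\Big(\frac n{4\pi}\Big)^{d/2}\rho^{2n}.$$
For $d=1$ this is (1).

**Cauchy location.** Let $p_\theta(x)=1/(\pi(1+(x-\theta)^2))$, with $\theta_0=-a$, $\theta_1=a$ and $0\le a<\sqrt2$. Take $\mu=\delta_0$ and put $\alpha=2/(2+a^2)$. Residue calculus gives
$$w=\frac{2+a^2}{2+2a^2},\qquad E_Q\frac1{X-z}=-\frac{z+i\alpha}{(z+i)^2-a^2}\quad(\operatorname{Im}z>0).$$
Taking real parts at $z=\theta+i$ gives
$$L'(\theta)=-\frac{2\theta(\theta^2+4\alpha-a^2)}{|(\theta+2i)^2-a^2|^2}.$$
Since $a^2<4\alpha$, zero is the unique maximizer of $L$. Also
$$J_1=\frac{2(2-a^2)}{(2+a^2)(4+a^2)},\qquad J_1+\Omega=E_Q\frac2{1+X^2}=\alpha.$$
The score and Hessian are bounded. Condition (R3) follows from the uniform law of large numbers on compact sets and from $E_Q\sup_{|\theta|>R}\ell_\theta\to-\infty$. Thus
$$Z_n\sim\frac{2-a^2}{\varpi(0)(4+a^2)\sqrt{\pi(2+a^2)}}\;\sqrt n\,\Big(\frac{2+a^2}{2+2a^2}\Big)^n .$$

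**A change in the power of n.** Let $P_\theta=N(v(\theta),\mathrm{Id}_2)$ with $v(\theta)=(\theta,\theta^2)$, and let $\theta_0=-a$, $\theta_1=a$. For any $\mu$ we have $Q=N(\xi,\mathrm{Id}_2)$, where
$$\xi=(0,2a^2)-\int v\,d\mu,\qquad 2\log W(\mu)=|\xi|^2+\int|v|^2d\mu-2|v(a)|^2 .$$
Up to a constant, $L(\theta)=-|v(\theta)-\xi|^2/2$.

- For $0<a<\frac12$, take $\mu=\delta_0$. Then $J_1=1-4a^2$.
- For $a>\frac12$, take $\mu=\frac12(\delta_b+\delta_{-b})$ with $b^2=a^2-\frac14$. Then $\xi=(0,b^2+\frac12)$, $J_1=J_2=4b^2$, and $Y$ is a nondegenerate Gaussian.

In both cases $L$ is maximized exactly on the support of $\mu$, and (R3) follows from convergence of the sample mean. With $A$ given by (3),
$$Z_n\sim\begin{cases}A\sqrt n\,e^{-n(a^2-a^4)},&0<a<\frac12,\\ A\,e^{-n(a^2/2+1/16)},&a>\frac12.\end{cases}$$
For $\frac12<a<\frac1{\sqrt2}$, the projection of the geometric mean $N((0,a^2),\mathrm{Id}_2)$ onto the model is $\theta=0$. But $W(\delta_0)=we^{(a^2-1/4)^2}>w$, so this projection gives the wrong exponent.

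## 6. Proof of Theorem 3

We first derive a formula for limit points of $Z_n/Z_{n-1}$ under (C) and (M). The use of exchangeability is in the spirit of the Chung–Erdős ratio limit theorem [9].

Let $\mu$ minimize $W$. By (M), we may differentiate the untruncated version of (4), so $L\le0$. The function $L$ is continuous and $\int L\,d\mu=0$. Hence $K=\{L=0\}$.

Put $z_n=E_Q[1/M_n]$. Let $P_n^*$ be the exchangeable law with density $1/(z_nM_n)$ with respect to $Q^n$. Theorem 1 gives $z_n=e^{o(n)}$. By (5),
$$E_QM_n^{-2}\le\kappa_\delta^{-2}(E_Qe^{2\omega_\delta})^n$$
for every $\delta$, so $E_QM_n^{-2}\le e^{o(n)}$. The Cauchy–Schwarz inequality now shows:

$$\text{events of exponentially small }Q^n\text{-probability have }P_n^*\text{-probability tending to }0.\tag{10}$$

This applies to $\{\|n^{-1}\sum_i\ell(X_i)-L\|_\infty>\eta\}$, by Chernoff's bound for $\omega_\delta$ and for $\ell_\theta$ on a finite $\delta$-net. Outside this event, the posterior $\Pi_n$ satisfies
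$$\Pi_n(L\le-4\eta)\le e^{-n\eta}/\Pi(L>-\eta).$$
By compactness, every subsequence has a further subsequence along which $\Pi_n$, under $P_n^*$, converges in law to a random probability measure $u$. By the last bound, $u$ is supported on $K$. Work along such a subsequence and define
$$\Phi(\phi)=\mathbb E\big[1/u(e^\phi)\big],\qquad\phi\in C(\Theta),$$
where $u(f)=\int f\,du$. The function $\Phi$ is continuous, depends only on $\phi|_K$, and satisfies $\Phi(0)=1$.

Let $\mathcal S\subseteq C(\Theta)$ be the support of the law of $\ell(X)$ under $Q$. Fix $f\in\mathcal S$ and $\eta>0$. Let $h$ be the indicator of $\{x:\|\ell(x)-f\|_\infty<\eta\}$, normalized so that $E_Qh=1$. Integrating out $X_n$ gives
$$a_n(\phi):=\frac1{z_n}E_Q\Big[\frac1{\int e^{\phi+\sum_{i<n}\ell(X_i)}d\Pi}\Big]=E_n^*\Big[\frac{h(X_n)}{\Pi_n(e^{\phi-\ell(X_n)})}\Big].$$
Replacing $\ell(X_n)$ by $f$ changes the right side by a factor in $[e^{-\eta},e^\eta]$. Exchangeability then lets us replace $h(X_n)$ by $n^{-1}\sum_ih(X_i)$. This average is bounded, and it tends to one in $P_n^*$-probability by (10).

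Letting $\eta\downarrow0$ shows that $a_n(\phi)\to\Phi(\phi-f)$. Now $a_n(\phi)$ does not depend on $f$, and $a_n(0)=z_{n-1}/z_n$. Thus, for all $f,f'\in\mathcal S$ and all $\phi$,
$$\Phi(\phi-f)=\Phi(\phi-f'),\qquad \frac{Z_n}{Z_{n-1}}\to\lambda:=\frac w{\Phi(-f)}.\tag{11}$$

**Proof of (a).** It suffices to show $\Phi(-f)=1$. If $K=\{\tau\}$, then $\mu=\delta_\tau$ and $\ell_\tau=0$, so this is immediate.

In the other case, $x\mapsto\ell(x)$ is a $C^1$ map into $C(\Theta)$ with values in $\mathcal S$. The periods of $\Phi$ form a closed additive group. By (11), it contains all differences $\ell(x)-\ell(x')$. It therefore contains every directional derivative
$$D\ell(x)v=\lim_{N\to\infty}N\big(\ell(x+v/N)-\ell(x)\big),$$
and hence their closed linear span $\mathcal E$.

By connectedness, all differences $\ell(x)-\ell(x')$ lie in $\mathcal E$. Integrating over $x'\sim Q$ gives $\ell(x)-L\in\mathcal E$. Since $L$ vanishes on $K$, it too is a period. So $\ell(x)$ is a period, and $\Phi(-\ell(x))=1$.

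**Proof of (b).** It suffices to show $\lambda<1$. Let $K=\{a,b\}$, and define the random probability density $v=u(\{a\})p_b+u(\{b\})p_a$. Taking $f=\ell(x)$ in (11) gives, for a.e. $x$,
$$\frac1\lambda=\frac{p_a(x)p_b(x)}{p_{\theta_0}(x)p_{\theta_1}(x)}\;\mathbb E\frac{q(x)}{v(x)} .$$
Take logarithms, apply Jensen's inequality, and integrate against $Q$. Since $L(a)=L(b)=0$,
$$-\log\lambda\ge-L(\theta_0)-L(\theta_1)+\mathbb E\,\mathrm{KL}(q\|v)\ge0 .$$

Suppose $\lambda=1$. Then $K=\{\theta_0,\theta_1\}$ and $v=q$ almost surely, so $u$ is deterministic. It charges both points, because $Q=P_{\theta_0}$ or $Q=P_{\theta_1}$ would contradict $L(\theta_0)=L(\theta_1)$.

By (11), $u(e^{f-f'})=u(e^{f'-f})=1$ for all $f,f'\in\mathcal S$. The equality case of Cauchy–Schwarz makes $f-f'$ constant on $K$. Then $p_{\theta_0}/p_{\theta_1}$ is a.e. constant, a contradiction.

**Proof of (c).** Write $p_\theta=e^{\theta T-\Lambda(\theta)}$. By symmetry of $Z_n$, assume $\theta_0<\theta_1$. Choose $\mathcal J=(\theta_0-\varepsilon,\theta_1+\varepsilon)$ with closure in the interior of the natural parameter space.

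First replace $\Pi$ by its normalized restriction to $\mathcal J$, and $\Theta$ by the support of that restriction. Since $\omega_\delta\le\delta(|T|+C)$, condition (C) holds.

If a minimizer $\mu$ has mean $\bar\theta$, then $Q=P_\xi$ with $\xi=\theta_0+\theta_1-\bar\theta\in\bar{\mathcal J}$. So (M) holds. Moreover,
$$0>\log w\ge\Lambda(\xi)+\Lambda(\bar\theta)-\Lambda(\theta_0)-\Lambda(\theta_1),$$
and convexity forces $\theta_0<\xi<\theta_1$. Up to a constant, $L(\theta)=\theta\Lambda'(\xi)-\Lambda(\theta)$. This function is strictly concave, so $|K|\le2$. Parts (a) and (b) prove the claim for the restricted prior.

It remains to remove the restriction. Let $m_n'=\int_{\mathcal J}p_\theta^n\,d\Pi$, and define $Z_n'$ using $m_n'$. With $P_n^*$ taken for the restricted prior, $Z_n/Z_n'=E_n^*[m_n'/m_n]$.

By (10), the sample mean of $T$ tends to $\Lambda'(\xi)$ in $P_n^*$-probability. By concavity of the log-likelihood, the likelihood to the left of $\mathcal J$ is then uniformly exponentially smaller than on a small neighbourhood of $\theta_0$. The same holds on the right with $\theta_1$. Both neighbourhoods have positive prior mass, so $m_n'/m_n\to1$ in probability. Bounded convergence gives $Z_n\sim Z_n'$.

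**Proof of (d).** The sample space is $\{1,2,3\}\times\{0,1\}$. For $0<\varepsilon\le10^{-2}$, let $R_j$ give mass $\varepsilon/(2+\varepsilon)$ to $j$ and mass $1/(2+\varepsilon)$ to each other element of $\{1,2,3\}$. Put $g=\varepsilon^{1/3}/(2(2+\varepsilon))$, and choose $\gamma<\frac12$ with $\gamma(1-\gamma)=g^2$. The five laws are
$$P_{\theta_0}=\mathrm{Unif}\otimes\mathrm{Ber}(\gamma),\qquad P_{\theta_1}=\mathrm{Unif}\otimes\mathrm{Ber}(1-\gamma),\qquad P_{\tau_j}=R_j\otimes\mathrm{Ber}(\tfrac12).$$

Let $\mu$ be uniform on $\tau_1,\tau_2,\tau_3$. Then $g_\mu\equiv g$, $Q$ is uniform, and $w=2g/3$. Also
$$\ell_{\tau_j}(x,y)=\big(1_{\{x=j\}}-\tfrac13\big)\log\varepsilon,\qquad L(\tau_j)=0,\qquad L(\theta_0)=L(\theta_1)=-\log3 .$$
Theorem 2 applies with $d=0$ and $k=3$. The coset $ny_0+G$ consists of the points $(N_1-N_3,N_2-N_3)\log\varepsilon$ with $N\in\mathbb Z^3$ and $\sum_j N_j=n$. So $A_n$ is a fixed multiple of
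$$B_n=\sum_{N\in\mathbb Z^3,\ \sum_jN_j=n}\Big(\sum_j\varepsilon^{N_j-n/3}\Big)^{-1},$$
which has period three in $n$.

The term $N=0$ gives $B_0\ge\frac13$. If $\sum_j N_j=-1$, then $\min_jN_j=-l$ for some $l\ge1$, and at most $\binom{3l+1}2$ vectors have that minimum. Hence
$$B_{-1}\le\sum_{l\ge1}\binom{3l+1}2\varepsilon^{l-1/3}\le7\varepsilon^{2/3}.$$
It follows that
$$\lim_m\frac{Z_{3m}}{Z_{3m-1}}=\frac{wB_0}{B_{-1}}\ge\frac{\varepsilon^{-1/3}}{130},$$
which is arbitrarily large for small $\varepsilon$.

For the smooth model, consider the short arcs $P_{\tau_j+h}=R_j\otimes\mathrm{Ber}(\frac12+h)$. Along them, $L=\frac12\log(1-4h^2)$. The set $\{p:E_Q\log(p/g)<0\}$ is the complement of a compact convex set in the open five-dimensional simplex, so it is open and connected. Within it we can join the ends of the three arcs to form a smoothly embedded arc through $P_{\theta_0}$ and $P_{\theta_1}$. Parametrize this arc by $[0,1]$, keeping the coordinate $h$ near each $\tau_j$.

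Theorem 2 now applies with $d=1$ and $k=3$. All $J_j$ equal 4 and the three scores coincide, so $\zeta^1=\zeta^2=\zeta^3$. The Gaussian factor therefore comes out of the sum in $F$, and $A_n$ is again a fixed multiple of $B_n$. ∎

## 7. Proof of Theorem 4

All probabilities are under $\theta_0$. Put $\lambda_h=p_{\theta_0+h}/p_{\theta_0}$ and $T_n=n^{-d/2}\varpi_n(\theta_0)$. Let $\Delta_n$ be $n^{-1/2}$ times the sum of the scores, so that $\Delta_n\Rightarrow N(0,I)$.

**Convergence in law.** Define
$$R_n(h)=\prod_i\lambda_{h/\sqrt n}(X_i),\qquad \tilde R_n(h)=e^{h\cdot\Delta_n-h\cdot Ih/2}.$$
We use two standard consequences of (B).

- For each $h$, $R_n(h)-\tilde R_n(h)\to0$ in probability [5, Theorem 7.2].
- The total variation distance between the posterior of $\sqrt n(\theta-\theta_0)$ and $N(I^{-1}\Delta_n,I^{-1})$ tends to zero in probability [5, Theorem 10.1].

For fixed $h$, the variables $R_n(h)\ge0$ have mean at most one and converge in law to a variable of mean one. They are therefore uniformly integrable. Restricting to $|\Delta_n|\le R$, using dominated convergence in $h$, and then letting $R\to\infty$ gives $\int_{|h|\le1}|R_n-\tilde R_n|\,dh\to0$ in probability.

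The posterior mass of $\{|h|\le1\}$ is thus $T_n(1+o_P(1))\int_{|h|\le1}\tilde R_n\,dh$. By symmetry of the ball, this integral is bounded below by a positive constant. Comparing with the normal approximation gives
$$T_n=(2\pi)^{-d/2}\sqrt{\det I}\;e^{-\Delta_n\cdot I^{-1}\Delta_n/2}+o_P(1).$$
The limit law has mean $(4\pi)^{-d/2}\sqrt{\det I}$. It remains to prove asymptotic uniform integrability.

**A lower-tail bound.** If $d=1$, take $c=\frac12$ in the definition of $\beta$. We claim that, for small $h$ with $t=n|h|^2\le1$,
$$P\Big(\prod_i\lambda_h(X_i)<c^d\Big)\le n\beta(h)+Ct^d.\tag{12}$$
Differentiability in quadratic mean gives
$$E(\sqrt{\lambda_h}-1)^2+|E\sqrt{\lambda_h}-1|\le C|h|^2.$$
In particular $\beta(h)\le C|h|^2$.

Let $b=\log(1/c)$, and let $U$ be $-\log\lambda_h$ truncated to $[-b,b]$. Taylor expansion near $\lambda_h=1$, and boundedness of $U$ elsewhere, give
$$U^2+|U+2(\sqrt{\lambda_h}-1)|\le C(\sqrt{\lambda_h}-1)^2.$$
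So $|EU|+EU^2\le C|h|^2$. For $s\ge0$ we have $e^{sU}\le1+sU+b^{-2}e^{sb}U^2$, and therefore $Ee^{s\sum_i U_i}\le\exp(Cte^{sb})$.

Choosing $e^{sb}=1/t$ yields $P(\sum_i U_i>db)\le e^Ct^d$. If every $\lambda_h(X_i)\ge c$, then $\prod_i\lambda_h(X_i)\ge e^{-\sum_i U_i}$. This proves (12).

**Uniform integrability.** Let $n$ be large and $0<r\le n^{-1/2}$. If $\prod_i\lambda_h(X_i)\ge c^d$ on at least half of the ball $|h|\le r$, then $\varpi_n(\theta_0)\le C_0r^{-d}$ for a fixed $C_0$. Markov's inequality and (12) give
$$P\big(\varpi_n(\theta_0)>C_0r^{-d}\big)\le Cr^{-d}\int_{|h|\le r}\big(n\beta(h)+n^d|h|^{2d}\big)\,dh .$$
Integrate against $r^{-d-1}dr$ over $0<r\le\varepsilon/\sqrt n$, where $\varepsilon\le 1$. By Fubini's theorem,
$$E(T_n-C_0\varepsilon^{-d})_+\le Cn^{1-d/2}\int_{|h|\le\varepsilon/\sqrt n}\frac{\beta(h)}{|h|^{2d}}\,dh+C\varepsilon^d .$$
For $d=1$, the first term is at most $C\varepsilon$, because $\beta(h)\le Ch^2$. For $d\ge2$, it tends to zero as $n\to\infty$ by (T). Letting $\varepsilon\downarrow0$ proves the asymptotic formula.

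**Sharpness.** Let $d\ge2$, and let $\Theta$ be the open unit ball with the uniform prior. Let $F_0$ be a continuous distribution function on $(0,\infty)$ with $F_0(1)<1$ and $F_0(t)=o(t^2)$ as $t\downarrow0$. Under $\theta$, observe independent variables $\xi$ and $R$. Here $\xi\sim N(\theta,\mathrm{Id})$, and $R$ has law $F_0$ conditioned on $R>|\theta|$.

The squared Hellinger distance between the laws of $R$ at $\theta$ and at $0$ is $O(F_0(|\theta|))=o(|\theta|^2)$. So (B) holds at $\theta_0=0$, with $I=\mathrm{Id}$ and tests based on the sample mean $\bar\xi$.

We have $\beta(h)=F_0(|h|)+O(e^{-c'/|h|^2})$. Thus (T) is equivalent to $\int_0^1F_0(t)t^{-d-1}dt<\infty$, that is, to $ER^{-d}<\infty$.

The likelihood vanishes for $|\theta|\ge R_1$. On $\{|\bar\xi|\le1\}$, the likelihood ratio is at most $e^n(1-F_0(1))^{-n}$. So on this event, which is independent of $R_1$, we have $\varpi_n(0)\ge c_nR_1^{-d}$ for some $c_n>0$. If (T) fails, then $E\varpi_n(0)=\infty$ for every $n\geq 1$.

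In this class of models, (T) is therefore necessary and sufficient. It fails for every $d\ge2$ when $F_0(t)=t^2/\log(1/t)$ near zero. ∎
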